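# A deterministic 2-approximation for feedback vertex set in locally semicomplete digraphs in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic 2-approximation for Directed Feedback Vertex Set in locally semicomplete digraphs. It runs in linear time for unit weights and in almost linear time for arbitrary nonnegative weights. Previously, factor 2 was known in randomized time $O(n^{18}\log n)$ and in deterministic polynomial time of large degree. Our bounds are new already for tournaments. The weighted bound also holds for quasi-transitive digraphs.

## 1. Introduction

A *feedback vertex set* (FVS) of a digraph is a vertex set meeting every directed cycle. A digraph is *semicomplete* if every two vertices are adjacent, and *locally semicomplete* if every in-neighbourhood and every out-neighbourhood induces a semicomplete digraph. Digraphs have no loops but may have 2-cycles. We write $n$ and $m$ for the numbers of vertices and arcs.

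### Previous results

For minimum-weight FVS in tournaments, Lokshtanov et al. [10] gave a randomized 2-approximation in time $O(n^{17})$. Modak [12] extended it to locally semicomplete digraphs, in time $O(n^{18}\log n)$, and to quasi-transitive digraphs, in time $O(n^{17}\log n)$.

Deterministically, Ghorbani and Mnich [6] obtained factor $9/4$ for quasi-transitive digraphs. Li and Wu [9] obtained factor $2+\varepsilon$ for tournaments in time $n^{2^{O(1/\varepsilon)}}$. Most recently, Modak and Saurabh [13] obtained a deterministic polynomial-time 2-approximation for all three classes. The degree of their polynomial is a large constant arising from Haussler's packing lemma, and their preprocessing alone scans all six-vertex subsets.

Factor 2 is optimal already for tournaments, by Speckenmeyer's reduction from Vertex Cover [15]. This holds under the Unique Games Conjecture [8] and, by a recent preprint [14], under $\mathrm P\ne\mathrm{NP}$.

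### New results

**Theorem 1.** *There is a deterministic algorithm that, given a locally semicomplete digraph with nonnegative vertex weights, returns an FVS of weight at most twice the optimum in time $(n+m)\,n^{o(1)}$. For unit weights the time is $O(n+m)$.*

The *composition* $R[H_1,\dots,H_t]$ replaces vertex $i$ of $R$ by the digraph $H_i$, and each arc $ij$ by all arcs from $H_i$ to $H_j$. Let $\mathcal C$ be the smallest class that contains all acyclic digraphs and all locally semicomplete digraphs and is closed under composition. Every quasi-transitive digraph is built by compositions from acyclic and semicomplete digraphs [1], so it belongs to $\mathcal C$.

**Theorem 2.** *Minimum-weight FVS has a deterministic 2-approximation in time $(n+m)\,n^{o(1)}$ on $\mathcal C$, and in particular on quasi-transitive digraphs.*

For tournaments these bounds are $O(n^2)$ and $n^{2+o(1)}$. Any approximation algorithm must distinguish a transitive tournament from one in which an arc between nonconsecutive vertices is reversed. This requires reading $\Omega(n^2)$ entries of the adjacency matrix, so the exponent is optimal. The hidden constants are enormous, and we make no claim of practicality.

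We use a word RAM in which additions, subtractions and comparisons of input weights have unit cost. The input is promised to lie in the stated class. Logarithms have base 2.

### Method and credit

We use local ratio [2] and build on the following scheme of Modak and Saurabh [13]. One repeatedly removes arcs that lie in many triangles. Either this is safe, or it reveals many vertices of the optimum and so yields a saving. The score order localizes the triangles, and one saving pays for many approximate cuts, which are selected by dynamic programming.

Four new ingredients give our running time.

1. Weak regularity produces a constant-size list of possible savings in quadratic time (Section 3).
2. A cut with relative error $\rho$ is found in a list of size $O(\log(1/\rho))$, rather than $\operatorname{poly}(1/\rho)$ (Section 4).
3. Savings are passed down the recursion as permitted error. This bounds the number of expensive branchings on any recursion path (Section 5).
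4. A linear-time reduction from locally semicomplete digraphs to tournaments replaces the enumeration of pivots in [12] (Section 6).

## 2. Preliminaries

For a weight function $w$ on $V$, write $|w|=w(V)$. Let $w|_S$ equal $w$ on $S$ and zero elsewhere. Inequalities between weight functions are pointwise. For an acyclic vertex set $A$, put
$$\sigma_A(w)=w(A)-w(V\setminus A).$$
This is linear in $w$ and at most $|w|$. We write $\sigma$ when $A$ is fixed. The algorithms never know $A$.

The inequality $w(B)\ge\sigma_A(w)$ is equivalent to $w(V\setminus B)\le2w(V\setminus A)$. Call $B$ *good* if it is acyclic and satisfies this inequality for every acyclic $A$. Our task is to find a good set.

To *cancel* a pair of vertices is to subtract the smaller of their current weights from both. If the pair is not contained in $A$, cancelling it does not decrease $\sigma_A$.

Until Section 5.3 the digraph is a tournament $T$ and weights are nonnegative integers. We write $T[w]$ for the subtournament on the support of $w$. A *triangle* is a directed triangle. A tournament is acyclic exactly when it has no triangle.

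### 2.1 The score order

Let $\Gamma_w(v)$ be the union of the triangles of $T[w]$ containing $v$. Define
$$\Delta(w)=\max_v w(\Gamma_w(v)),\qquad t_w(v)=\sum_{v\to x\to y\to v}w(x)w(y).$$
Both quantities are monotone in $w$.

A *score order* of $w$ lists its support by nondecreasing $s(v)=w(N^-(v))+w(v)/2$. Let $\operatorname{pos}(v)$ be the total weight before $v$. An arc $x\to y$ is *backward* if $y$ precedes $x$. Its *span* is then the set of vertices from $y$ to $x$, inclusive. The interval from the first to the last vertex of a triangle is the union of the spans of at most two of its backward arcs.

Part (a) below is a weighted variant of a lemma in [13].

**Lemma 3.** *In a score order of $w$:*

*(a) Every backward arc has a span of weight at most $2\Delta(w)$.*

*(b) The in-neighbours of $v$ that follow $v$ have total weight at most $\sqrt{2t_w(v)}$. The same holds for the out-neighbours that precede $v$.*

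*Proof.* (a) If $x\to y$ lies in no triangle of $T[w]$, then every in-neighbour of $x$ in $T[w]$ is an in-neighbour of $y$, and so $s(y)>s(x)$. Hence every backward arc lies in a triangle.

Let $x\to y$ be backward, and let $z$ lie strictly between its ends. Either $y\to z\to x$, or $z$ is joined to $x$ or $y$ by a backward arc. Thus the span is contained in $\Gamma_w(x)\cup\Gamma_w(y)$.

(b) Let $L=N^-(v)$, and let $L'$ be the part of $L$ that follows $v$. Every $x\in L'$ has $s(x)\ge w(L)$. Counting separately the arcs into $L'$ from $L'$, from $L\setminus L'$ and from $N^+(v)$ gives
$$w(L')w(L)\le\sum_{x\in L'}w(x)s(x)\le\tfrac12w(L')^2+w(L')\bigl(w(L)-w(L')\bigr)+t_w(v).$$
Therefore $w(L')^2\le2t_w(v)$. For the second statement, reverse all arcs and the order. ∎

### 2.2 Weak regularity

We use the following algorithmic form of the Frieze–Kannan lemma [5].

**Theorem 4** (Dellamonica et al. [3]; see also [4]). *Fix $\xi>0$. Given an $N$-vertex graph, one can deterministically find in time $O(N^2)$ a partition $V_1,\dots,V_q$ with $q=O_\xi(1)$, and numbers $d_{ij}\in[0,1]$, such that all disjoint vertex sets $S,S'$ satisfy*
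$$\Bigl|e(S,S')-\sum_{i,j}d_{ij}|S\cap V_i||S'\cap V_j|\Bigr|\le\xi N^2.$$

**Lemma 5.** *Fix $\eta\in(0,1)$. Let $M$ be a 0/1 matrix with at most $n$ rows and at most $n$ columns, carrying positive probability vectors $\nu$ and $\mu$ respectively. In time $O(n^2)$ one can partition the rows and the columns into $O_\eta(1)$ classes and find a $[0,1]$-valued matrix $\widetilde M$, constant on each block, such that*
$$\Bigl|\sum_{x,y}\nu_x\mu_y f(x)g(y)\bigl(M-\widetilde M\bigr)(x,y)\Bigr|\le\eta$$
*for all $[0,1]$-valued functions $f,g$.*

*Proof.* Put $\xi=\eta/22$ and $N=\lceil n/\xi\rceil$. Make $\lceil N\nu_x\rceil$ copies of row $x$ and $\lceil N\mu_y\rceil$ copies of column $y$. The resulting bipartite graph has between $N$ and $2N$ vertices on each side. The normalized copy counts $\nu',\mu'$ are within $2\xi$ of $\nu,\mu$ in $\ell_1$.

Apply Theorem 4. Let $\phi_i(x)$ and $\psi_j(y)$ be the fractions of the copies of $x$ in $V_i$ and of $y$ in $V_j$. With respect to $\nu',\mu'$, the matrix $\sum_{i,j}d_{ij}\phi_i(x)\psi_j(y)$ has error at most $16\xi$. Indeed, by bilinearity it suffices to check 0/1-valued $f,g$. Returning to $\nu,\mu$ adds at most $4\xi$.

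Round each $\phi_i$ and $\psi_j$ down to a multiple of $\xi/q$. This changes each entry by at most $2\xi$ and leaves $O_\eta(1)$ distinct row and column types. ∎

## 3. Thinning or saving

**Lemma 6.** *There is an absolute constant $c\in(0,1)$ with the following property. Given $w\ne0$ with support size $n$, one can compute in time $O(n^2)$ a* main outcome *$w_0\le w$ with*
$$\Delta(w_0)\le|w|/26,$$
*together with $O(1)$* alternatives *$z\le w$. For every acyclic $A$, either $\sigma_A(w_0)\ge\sigma_A(w)$, or some alternative satisfies $\sigma_A(z)\ge\sigma_A(w)+c|w|$.*

*Proof.* Let $V$ be the support, $W=|w|$ and $\mu=w/W$. Let $M$ be the adjacency matrix. Set
$$\gamma=10^{-3},\qquad\delta=\gamma^2/6,\qquad\eta=\delta/384,\qquad c=\delta/8.$$
Each alternative will have the form $w-w|_Q$. It gives the required saving if $\sigma(w|_Q)\le-cW$.

**Step 1: vertices in many triangles.** Apply Lemma 5 to $M$ with measures $(\mu,\mu)$, obtaining $M_2$. For each $v$ compute
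$$\tilde t(v)=\sum_{x,y}\mu_x\mu_yM(v,x)M_2(x,y)M(y,v).$$
This takes $O(n)$ time per vertex, since $M_2$ has $O(1)$ blocks. Moreover, $|\tilde t(v)-t_w(v)/W^2|\le\eta$. Let $H=\{v:\tilde t(v)\ge2\delta\}$. Then $t_w\ge\delta W^2$ on $H$, and $t_w\le3\delta W^2$ outside $H$.

If $H\ne\emptyset$, let $\nu=w|_H/w(H)$. Apply Lemma 5 to the $H\times V$ submatrix with measures $(\nu,\mu)$ and to the $V\times H$ submatrix with measures $(\mu,\nu)$. Call the results $M_1$ and $M_3$. Let $\mathcal P$ be the common refinement of the four partitions of $V$ obtained so far. List the alternative $w-w|_Q$ for every union $Q$ of classes of $\mathcal P$.

We claim that one of these gives the saving whenever $\sigma(w|_H)>0$. In that case $\nu(A)>1/2$. For $f:V\to[0,1]$, define
$$\Lambda(f)=\sum_{v\in H\cap A}\ \sum_{x,y\in V}\nu_v\mu_x\mu_yf(x)f(y)M(v,x)M(x,y)M(y,v).$$
Define $\widetilde\Lambda(f)$ by replacing the three matrix factors with $M_1,M_2,M_3$. Replace them one at a time, each time fixing the variable that does not occur in the factor. Lemma 5 then gives $|\Lambda(f)-\widetilde\Lambda(f)|\le3\eta$.

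Let $a(x)$ be the $\mu$-density of $A$ in the class of $\mathcal P$ containing $x$. The product $M_1(v,x)M_2(x,y)M_3(y,v)$ depends on $x,y$ only through their classes, so $\widetilde\Lambda(a)=\widetilde\Lambda(1_A)$. Since $A$ is acyclic, $\Lambda(1_A)=0$. Hence $\Lambda(a)\le6\eta=\delta/64$.

Take $Q=\{x:a(x)<1/4\}$. If $\mu(Q)<\delta/4$, then the terms with $x,y\notin Q$ already give
$$\Lambda(a)\ge\tfrac1{16}\,\nu(A)\bigl(\delta-2\mu(Q)\bigr)>\delta/64,$$
a contradiction. Thus $\mu(Q)\ge\delta/4$, and $\sigma(w|_Q)\le-w(Q)/2\le-cW$. This proves the claim.

**Step 2: long arcs.** Put $u=w-w|_H$ and take a score order of $u$. Each of the sets in Lemma 3(b) has weight at most $\sqrt{6\delta}\,W=\gamma W$. Call a backward arc *long* if its span has $u$-weight greater than $9\gamma W$. Starting from $u$, cancel the ends of every long arc, in any order. The result is $w_0$.

No long arc survives in $T[w_0]$. Every surviving triangle therefore lies in an interval of weight at most $18\gamma W$. Two such intervals cover all triangles through a given vertex, so $\Delta(w_0)\le36\gamma W\le W/26$.

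For integers $0\le i\le j\le1/\gamma$, list the alternative given by
$$Q_{ij}=\{v\in\operatorname{supp}u:\ i\gamma W\le\operatorname{pos}(v)<j\gamma W\}.$$

Suppose that a long arc $x\to y$ has both ends in $A$, and let $I$ be its span. No $v\in A$ satisfies $y\to v\to x$. Hence every vertex of $A\cap I$ is an in-neighbour of $y$ following $y$ or an out-neighbour of $x$ preceding $x$. It follows that $u(A\cap I)\le2\gamma W$. Also $u(x)\le\gamma W$, since $x$ is an in-neighbour of $y$ following $y$.

Take $Q=Q_{ij}$ with $i=\lfloor\operatorname{pos}(y)/(\gamma W)\rfloor$ and $j=\lfloor\operatorname{pos}(x)/(\gamma W)\rfloor$. Then $u(Q\setminus I)\le\gamma W$ and $u(I\setminus Q)\le\gamma W+u(x)\le2\gamma W$. Therefore
$$\sigma(w|_Q)=2u(Q\cap A)-u(Q)\le6\gamma W-7\gamma W\le-cW.$$

In the remaining case, $\sigma(w|_H)\le0$ and no long arc lies inside $A$. Then neither deleting $H$ nor cancelling decreases $\sigma$, so $\sigma(w_0)\ge\sigma(w)$. ∎

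## 4. Short lists of cuts

A *layering* of a tournament is an integer-valued function $h$ such that $h(y)\ge h(x)-1$ for every arc $x\to y$. Constant functions are layerings. Layerings are closed under pointwise maximum, pointwise minimum and addition of integer constants.

**Lemma 7.** *Let $h$ be a layering of a tournament, and put $L=\{h\le0\}$, $U=\{1\le h\le3\}$ and $R=\{h\ge4\}$. Let $z$ be supported in $U$, let $\tau>0$, and put $g=1+\log(1+|z|/\tau)$. In time $O(g|U|^2)$ one can list $O(g)$ pairs $(z^-,z^+)$ of weight functions with the following properties.*

*(i) The supports of $z^-$ and $z^+$ are disjoint, and $z^-+z^+\le z$.*

*(ii) No arc goes from $\operatorname{supp}z^+\cup R$ to $L\cup\operatorname{supp}z^-$.*

*(iii) For every acyclic $A$, some pair has $\sigma_A(z^-+z^+)\ge\sigma_A(z)-\tau$.*

*Proof.* We build a search tree. A node is a triple $(z',\ell,b)$. Here $z'\le z$, the number $b$ is a budget, and $\ell$ is a layering of $L\cup\operatorname{supp}z'\cup R$ with values in $\{0,\dots,4\}$. It equals 0 on $L$ and 4 on $R$, and only its values on $U$ are stored. At the root, $z'=z$, $b=\tau$, and $\ell$ is $h$ truncated to $[0,4]$.

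The *active part* $a$ of a node is $z'$ restricted to the labels $1,2,3$. If $|a|\le b$, the node is a leaf. It outputs the restrictions of $z'$ to labels 0 and 4, and this pair satisfies (i) and (ii).

Otherwise apply Lemma 6 to $a$. Each alternative $a'$ gives a child
$$(z'-a+a',\ \ell,\ b+c|a|).$$
The main outcome $a_0$ gives the *main child* $(z'-a+a_0,\ell',b)$. We now construct $\ell'$ so that the active weight at least halves.

**Relabelling.** Take a score order of $a_0$. By Lemma 3(a), all its spans have weight at most $\beta=|a|/13$. Place a marker immediately after the last vertex with label 1, or at the beginning if there is none.

For $v\in\operatorname{supp}a_0$, let $p(v)$ be the $a_0$-weight between $v$ and the marker, including $v$, taken with a minus sign if $v$ precedes the marker. Then $p$ increases along the order, and $p(x)-p(y)\le\beta$ for each backward arc $x\to y$. Thus $f=\lfloor p/\beta\rfloor$ is a layering of $T[a_0]$.

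Vertices with label 1 have $f\le-1$. We claim that vertices with label 3 have $f\ge-1$. This is clear after the marker. If such a vertex $v$ precedes the marker, then the last vertex with label 1 sends an arc to $v$, because $\ell$ forbids the opposite arc. That arc is backward, so $p(v)\ge-\beta$.

On $\operatorname{supp}a_0$, let $\ell'$ be the truncation to $[0,4]$ of
$$\max\bigl\{f+2,\ \min\{\ell,f+4\}\bigr\}.$$
Keep the labels of the inactive vertices. The closure properties show that $\ell'$ is a layering on $\operatorname{supp}a_0$. Two other kinds of arcs need checking.

- An arc from $\operatorname{supp}a_0$ to a vertex with old label 0 has a tail with old label 1. That tail has $\ell'\le1$.
- An arc from a vertex with old label 4 into $\operatorname{supp}a_0$ has a head with old label 3. That head has $\ell'\ge3$.

So $\ell'$ is a layering. A vertex that stays active has $-3\le f\le1$, that is, $-3\beta\le p<2\beta$. The new active weight is therefore at most $5\beta\le|a|/2$.

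**Property (iii).** Fix $A$. By Lemma 6, every internal node has a child at which $\sigma(z')-b$ is no smaller. Following such children, we reach a leaf with
$$\sigma(z^-+z^+)=\sigma(z')-\sigma(a)\ge\sigma(z')-b\ge\sigma(z)-\tau.$$

**Size of the tree.** Going down the tree, the active weight never increases and the budget never decreases. The path of main children from the root has $O(g)$ nodes.

Consider a subtree rooted at an alternative child of a node with active weight $D$. Its budgets are at least $cD$, so its internal nodes have active weight in $(cD,D]$. Each further alternative step raises the budget by at least $c^2D$, and each main step halves the active weight. The subtree thus has depth $O(c^{-2})$, and hence constant size. The whole tree has $O(g)$ nodes, each taking time $O(|U|^2)$. ∎

## 5. Tournaments

### 5.1 The algorithm

Fix an integer $r\ge5$, and put $k=2^r$ and $\theta=c/k$. The procedure $\operatorname{Solve}(w,i)$ will return an acyclic set $B\subseteq\operatorname{supp}w$ with
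$$w(B)\ge\sigma_A(w)-i\theta|w|\qquad\text{for every acyclic }A.\tag{1}$$
In particular, $\operatorname{Solve}(w,0)$ is good.

If $w=0$ or $i\theta\ge1$, return $\emptyset$. Otherwise set $W=|w|$, $u=w$ and $F=\emptyset$. Run the following phases for $j=0,1,\dots$, and return the recorded candidate of largest $w$-weight.

**Phase $j$.** Put $d=W/2^j$. We maintain the invariant that $\Delta(u)\le d$ at the start of the phase.

Add every vertex $v$ with $u(v)>d$ to $F$, and set $u(v)=0$. If now $u=0$, record $F$ and stop.

Otherwise take a score order of $u$ and set $h(v)=\lfloor\operatorname{pos}(v)/(4d)\rfloor$. This function stays fixed during the phase. By Lemma 3(a), it is a layering, and its values on any triangle differ by at most one.

Perform three *rounds*, $s=0,1,2$. The *windows* of round $s$ are the nonempty sets
$$\{v\in\operatorname{supp}u:\ 3t+s\le h(v)\le3t+s+2\},\qquad t\in\mathbb Z.$$
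Number them $U_1,\dots,U_q$ from left to right. We have $q\le2^j$ and $u(U_t)\le13d$. A round has three steps.

1. Apply Lemma 6 to $u|_U$ for every window $U$ with $u(U)>d/2$.

2. Record candidates as follows.

   **(a) If $j<r$.** For each window $U$ processed in step 1 and each of its alternatives $z$, record $F\cup\operatorname{Solve}(u-u|_U+z,\ i+1)$.

   **(b) If $j\ge r$.** Put $\tau=cd/2^{j+1}$. For each window $U_t$, apply Lemma 7, with $h$ suitably shifted, to $u|_{U_t}$ and to each of its alternatives, if any. Let $\mathcal L_t$ be the union of these lists. A choice of pairs $(z_t^-,z_t^+)\in\mathcal L_t$ for $1\le t\le q$ determines the set
   $$F\cup\bigcup_{t=0}^{q}\operatorname{Solve}(z_t^++z_{t+1}^-,\ i),\qquad\text{where }z_0^+=z_{q+1}^-=0.\tag{2}$$
   Record a set of this form with maximum $w$-weight. To find it, make the recursive call for every choice of pairs at two consecutive windows, including the two end terms. Then solve a longest-path problem through the lists.

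3. In every window $U$ processed in step 1, replace $u|_U$ by its main outcome.

**Proposition 8.** *The procedure terminates, returns an acyclic subset of $\operatorname{supp}w$, and satisfies (1).*

*Proof.* **Invariant and termination.** The invariant is trivial for $j=0$. Consider a vertex $v$ surviving a phase. In one round, its layer is the middle layer of its window, so that window contains all triangles through $v$. After this round,
$$u(\Gamma_u(v))\le\max\{d/2,\ 13d/26\}=d/2.$$
Weights only decrease, so the invariant holds in the next phase.

The phases stop at the latest when $d<1$. Calls of type (a) increase $i$. Calls of type (b) keep $i$ and have total weight at most $26W/2^j<W$. So the recursion terminates, and we may use induction on it. The base cases satisfy (1) because $\sigma(w)\le|w|$.

**Acyclicity.** A vertex moved to $F$ has weight greater than $\Delta(u)$, so it lies in no triangle of the current support. Hence the union of $F$ with any acyclic subset of $\operatorname{supp}u$ is acyclic. The recursively computed sets in (2) are pairwise disjoint. By Lemma 7(ii), no arc goes from a later one to an earlier one. Thus all candidates are acyclic.

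**Weight.** Fix $A$. The quantity $w(F)+\sigma(u)$ starts at $\sigma(w)$, and moving vertices to $F$ does not decrease it. If no replacement in step 3 decreases it, the final candidate $F$ satisfies (1).

Otherwise consider the first round in which some replacement decreases it. At the start of that round, $w(F)+\sigma(u)\ge\sigma(w)$. By Lemma 6, some window $U$ has an alternative $z$ with
$$\sigma(z)\ge\sigma(u|_U)+cd/2.$$

If $j<r$, then $cd/2\ge\theta W$. By induction, the corresponding candidate has weight at least
$$w(F)+\sigma(u)+cd/2-(i+1)\theta W\ge\sigma(w)-i\theta W.$$

If $j\ge r$, choose the pair supplied by Lemma 7(iii) for $z$ in the window $U$, and for $u|_{U_t}$ in every other window $U_t$. Then
$$\sum_t\sigma(z_t^-+z_t^+)\ge\sigma(u)+cd/2-2^j\tau=\sigma(u).$$
The recursive inputs in (2) sum to at most $w$. By induction, this set has weight at least $w(F)+\sigma(u)-i\theta W$, which gives (1). ∎

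### 5.2 Running time

**Proposition 9.** *There is an absolute constant $r_0$ such that, for $r\ge r_0$, the call $\operatorname{Solve}(w,0)$ with support size $n$ and total weight $N$ takes time*
$$k^{O(k)}\,n^2\,N^{1/\sqrt r}\log^3(2N).$$
*For 0/1 weights it takes time $k^{O(k)}n^2$.*

*Proof.* Consider any call, and now let $n$ and $W\le N$ be its own support size and total weight. Calls with zero weight are charged to their parent. Since weights are integers and only decrease, 0/1 weights remain 0/1.

Let $S_j$ be the sum of $|U|^2$ over the windows of the three rounds of phase $j$. Then
$$S_j\le3n^2\ \text{ in general},\qquad S_j\le39n^2/2^j\ \text{ for 0/1 weights}.$$
In step 2(b) we have $|z|/\tau\le26\cdot2^j/c$, so each list $\mathcal L_t$ has $O(j)$ members.

Apart from recursive calls and the score order, phase $j$ takes time $O((j+1)^2S_j+kn)$. A score order takes time $O(n^2)$. For 0/1 weights, we instead update the scores in $O(n)$ time per removed vertex and sort in $O(n\log n)$ time per phase.

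There are $O(\log(2W))$ phases. The nonrecursive work is therefore at most $Pn^2/3$, where $P=O(k\log^3(2N))$ in general and $P=O(k)$ for 0/1 weights.

There are at most $C_0k$ calls of type (a), for an absolute constant $C_0\ge1$. The calls of type (b) in phase $j$ each have weight at most $26W/2^j$. Their squared support sizes sum to $O(j^2S_j)$.

Put $I=\lceil k/c\rceil$. Let $\varepsilon=1/\sqrt r$ in general and $\varepsilon=0$ for 0/1 weights. We prove by induction that a call with second argument $i$ takes time at most
$$\Phi=P\,(3C_0k)^{I-i}\,n^2W^\varepsilon.$$
The nonrecursive work and the calls of type (a) each contribute at most $\Phi/3$. The calls of type (b) contribute at most
$$\Phi\cdot O\Bigl(\sum_{j\ge r}j^2\,\frac{S_j}{n^2}\,2^{-\varepsilon j}\Bigr)\le\Phi\cdot O\Bigl(\sum_{j\ge r}j^22^{-j/\sqrt r}\Bigr)$$
in both cases, with absolute implied constants. The last sum tends to zero as $r\to\infty$. So this contribution is at most $\Phi/3$ once $r\ge r_0$. ∎

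For unit weights, take $r=r_0$, which gives time $O(n^2)$. For integer weights of total at most $3n^3$, take $r=\max\{r_0,\lfloor\frac12\log\log n\rfloor\}$. Then $k^{O(k)}$ and $N^{1/\sqrt r}$ are both $n^{o(1)}$, so the time is $n^{2+o(1)}$.

### 5.3 Arbitrary weights

**Theorem 10.** *A good set in a tournament can be found deterministically in time $n^{2+o(1)}$ for arbitrary nonnegative weights, and in time $O(n^2)$ for unit weights.*

*Proof.* It remains to round the weights. Assume that $T$ has a cycle. Insert the vertices in order of nonincreasing weight, maintaining a transitive order, until a triangle appears. This takes $O(n^2)$ time.

Let $\omega$ be the weight of the last inserted vertex. That vertex and all uninserted vertices form an FVS, so $\mathrm{OPT}\le n\omega$. If $\omega=0$, use this FVS.

Otherwise, for each of the three vertices $v$ of the triangle, run the algorithm on $T-v$ with weights
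$$\hat w(x)=\min\{\lfloor nw(x)/\omega\rfloor,\ 2n^2+1\}.$$
Each is computed with $O(\log n)$ additions and comparisons, and their total is at most $3n^3$. Let $Y_v$ be the resulting FVS of $T-v$. Use the lightest of the sets $Y_v\cup\{v\}$.

An optimal FVS $X$ contains one of the three vertices, say $v$, and $w(v)\ge\omega$. Then
$$\hat w(Y_v)\le2\hat w(X\setminus\{v\})\le\frac{2n}{\omega}\bigl(\mathrm{OPT}-w(v)\bigr)\le2n^2.$$
So $Y_v$ contains no vertex of $\hat w$-weight $2n^2+1$. Consequently,
$$w(Y_v)+w(v)\le\frac\omega n\bigl(\hat w(Y_v)+n\bigr)+w(v)\le2\,\mathrm{OPT}-w(v)+\omega\le2\,\mathrm{OPT}.$$
The complement of the chosen FVS is good. ∎

## 6. Locally semicomplete digraphs

We prove Theorem 1 by a linear-time reduction to tournaments whose squared sizes sum to $O(n+m)$. The structure used here is in the spirit of Huang's description of local tournaments [7]; we prove what we need directly.

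First cancel the two vertices of every 2-cycle, and delete all vertices of weight zero. This does not decrease any $\sigma_A$. Unit weights remain unit weights on the surviving vertices.

We may treat connected components separately, and a single vertex is trivial. So assume that $D$ has at least two vertices, has no 2-cycles, and has a connected underlying graph $G$. The components of the complement $\overline G$ can be found in linear time by the standard graph search with a list of unvisited vertices.

### Case 1: $\overline G$ is connected

A *twin class* is a maximal set of vertices with the same closed neighbourhood in $G$. Twin classes induce tournaments, and partition refinement finds them in linear time. A vertex outside a set $Q$ is *mixed on $Q$* if it has both an in-neighbour and an out-neighbour in $Q$.

**Lemma 11.** *Let $Q$ be a twin class or the vertex set of a directed cycle. Suppose that some vertex outside $Q$ is not mixed on $Q$. Then $Q$ and all vertices mixed on $Q$ lie in one twin class.*

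*Proof.* An unmixed outside vertex $y$ with an arc into $Q$ sends arcs to all of $Q$. This is clear for a twin class. For a cycle, if $y\to x$ and $x'\to x$ with $x,x'\in Q$, then $y$ and $x'$ are adjacent. Hence $y\to x'$, and we continue around the cycle.

Together with the symmetric statement, this divides the unmixed outside vertices into three sets. The vertices of $I$ send arcs to all of $Q$, those of $O$ receive arcs from all of $Q$, and those of $Z$ have no neighbour in $Q$. Let $Q'$ consist of $Q$ and the mixed vertices.

A mixed vertex shares an out-neighbour with each vertex of $I$ and an in-neighbour with each vertex of $O$. It is therefore adjacent to all of $I\cup O$. It has no neighbour in $Z$, since local semicompleteness would make such a neighbour adjacent to a vertex of $Q$.

If $Z$ were empty, the nonempty set $I\cup O$ would be completely joined to all other vertices, and $\overline G$ would be disconnected. So $Z\ne\emptyset$. Since $G$ is connected, some $y\in Z$ is adjacent to some $p\in I\cup O$. By symmetry, assume $p\in I$.

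The arc $p\to y$ would make $y$ adjacent to $Q$, so $y\to p$. For a mixed vertex $x$, the arc $x\to p$ would make $x$ adjacent to $y$, so $p\to x$. Hence $Q'\subseteq N^+(p)$ is a clique of $G$. All its vertices have closed neighbourhood $Q'\cup I\cup O$. ∎

Every twin class has a non-neighbour, because $\overline G$ is connected. By Lemma 11 and maximality, no vertex is mixed on it. Thus two distinct classes are either nonadjacent or completely joined in one direction.

We now proceed as for round quotients in [12]. Compute a good set $B_K$ in each twin class $K$. Let $B^K$ be the union of $B_K$ and the sets $B_{K'}$ of all other classes $K'$ that send no arc to $K$.

The set $B^K$ is acyclic. A cycle in it that meets $K$ must stay in $K$, since no arc of $D[B^K]$ enters $K$. If a cycle in it avoids $K$, then no vertex of $K$ is mixed on the cycle, so by Lemma 11 the cycle lies in one class. Both possibilities contradict the choice of the sets $B_{K'}$.

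Let $A\ne\emptyset$ be acyclic, and let $K$ contain a source of $D[A]$. The other classes that send arcs to $K$ miss $A$, so they contribute at most zero to $\sigma_A(w)$. Therefore $w(B^K)\ge\sigma_A(w)$, and the heaviest set $B^K$ is good.

All the weights $w(B^K)$ can be computed in linear time, and $\sum_K|K|^2=O(n+m)$.

### Case 2: $\overline G$ is disconnected

Write $S\Rightarrow S'$ if all arcs from $S$ to $S'$ are present. Let $C_1,\dots,C_q$ be the components of $\overline G$.

Any vertex $y\notin C_i$ splits $C_i$ into its in-neighbours and its out-neighbours, and both sets are cliques of $G$. Thus the connected graph $\overline G[C_i]$ is bipartite. Let $(S_i,S_i')$ be its bipartition, with one side empty if $|C_i|=1$. Since the bipartition is unique up to exchanging the sides, every $y\notin C_i$ satisfies
$$S_i\Rightarrow y\Rightarrow S_i'\qquad\text{or}\qquad S_i'\Rightarrow y\Rightarrow S_i.\tag{3}$$

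Complete $D$ to a tournament $T^+$ by directing every non-edge from its end in $S_i$ to its end in $S_i'$. Define $T^-$ using the opposite directions. Compute good sets in $T^+$, in $T^-$, and in each $D[C_i]$, and return the heaviest. Each $D[C_i]$ is a single vertex, falls under Case 1, or is the disjoint union of two tournaments. All the candidates are acyclic in $D$.

Let $A$ be acyclic in $D$. If $A\subseteq C_i$ for some $i$, the candidate for $D[C_i]$ has weight at least $\sigma_A(w|_{C_i})\ge\sigma_A(w)$. Otherwise it suffices to show that $A$ is acyclic in $T^+$ or in $T^-$. This is clear if $A$ is a clique of $G$.

So suppose that $s\in A\cap S_i$ and $s'\in A\cap S_i'$ are nonadjacent. Put $Y=A\setminus C_i$, which is nonempty. All vertices of $Y$ satisfy the same alternative in (3), since otherwise two of them would form a 4-cycle with $s$ and $s'$. By symmetry, assume $S_i\Rightarrow Y\Rightarrow S_i'$.

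Then $Y\subseteq N^+(s)$ is a clique of $G$. No arc of $D$ goes from $A\cap S_i'$ to $A\cap S_i$, as it would form a triangle with a vertex of $Y$. The sets $A\cap S_i$, $Y$ and $A\cap S_i'$ therefore induce transitive tournaments, and in $T^+$ all arcs between them go forward in this order. So $A$ is acyclic in $T^+$.

Finally, $G$ is covered by the two cliques $\bigcup_iS_i$ and $\bigcup_iS_i'$, so $n^2=O(n+m)$. The construction thus takes linear time, and the squared sizes of all the tournaments sum to $O(n+m)$.

Applying Theorem 10 to the tournaments from the two cases proves Theorem 1. ∎

## 7. Proof of Theorem 2

We use Modak's composition lemma [12], which has a short proof in our notation. Let $D=R[H_1,\dots,H_t]$, and let $B_i$ be good in $H_i$. Give vertex $i$ of $R$ the weight $b_i=w(B_i)$, and let $Y$ be good in $R$. Then $B=\bigcup_{i\in Y}B_i$ is acyclic.

If $A$ is acyclic in $D$, then $J=\{i:A\cap V(H_i)\ne\emptyset\}$ is acyclic in $R$. Hence
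$$w(B)\ge\sum_{i\in J}b_i-\sum_{i\notin J}b_i\ge\sum_{i\in J}\sigma_A(w|_{V(H_i)})-\sum_{i\notin J}w(V(H_i))=\sigma_A(w).$$
So $B$ is good.

The modular decomposition of a digraph can be computed in linear time [11]. It expresses the digraph as a tree of compositions. Each quotient is isomorphic to an induced subdigraph and is edgeless, complete, a transitive tournament, or prime. Here *prime* means that it is not a nontrivial composition. The quotients have total size $O(n+m)$. They can be built in time $O((n+m)\log n)$ by assigning each arc to the lowest common ancestor of its ends.

A prime induced subdigraph of $R[H_1,\dots,H_t]$ either lies in one $H_i$ or meets each $H_i$ at most once. The acyclic and the locally semicomplete digraphs are closed under taking induced subdigraphs. By induction, every prime induced subdigraph of a member of $\mathcal C$ is acyclic or locally semicomplete. The other three kinds of quotient are also of one of these two types.

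Process the tree from the leaves upward. Keep all vertices of an acyclic quotient, and apply Theorem 1 to every other quotient. The composition lemma gives a good set at the root, in total time $(n+m)\,n^{o(1)}$. ∎
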